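\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\Zg}{\textnormal{Zg}}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\cl}{\textnormal{cl}}

\title{A Short Proof that Ziegler Spectra of Serial Rings are Sober}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gregory and Puninski that every serial ring has sober Ziegler spectrum. Each annihilator formula which does not vanish on an irreducible closed set determines a point of that set. We show that these points are dense and that there are only finitely many of them, so one of them is generic.
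\end{abstract}

\maketitle

The Ziegler spectrum $\Zg_R$, introduced in \cite{Zie}, is a topological space built from the indecomposable pure-injective modules over a ring $R$. It is called sober if every irreducible closed subset has a generic point, that is, a dense point. Since $\Zg_R$ need not be $T_0$, this point is not required to be unique.

The subject of this note is soberness when $R$ is serial.

Herzog \cite{Her} proved soberness for countable rings, and Gregory \cite{Gre} proved it for Pr\"ufer domains. Gregory and Puninski \cite[2.8]{GP} then proved it for all serial rings, building on the model theory of modules developed by Eklof and Herzog \cite{EH}. Theirs is the only proof of this theorem that we know of. It rests on a trichotomy: an irreducible closed set $C$ has a minimal pair, or is the closure of the hull of a generic type, or is the closure of the hull of a critical type. Each alternative has its own source of generic points.

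In section \ref{serial} we replace the trichotomy by one construction and a count. Let $e_1,\ldots,e_n$ be a complete set of primitive orthogonal idempotents of $R$. For $c\in e_iRe_j$, take all consequences on $C$ of the annihilator formula $x=xe_i\wedge xc=0$. Unless this formula vanishes on $C$, its consequences form a pp-type whose hull is a point of $C$. These points are dense in $C$ because finitely presented modules are direct sums of modules $e_iR/cR$. The key observation, \ref{main}(2), is that the point hardly depends on $c$: it is determined by $i$ if $c$ annihilates $C$, and by $j$ otherwise. So $C$ has a dense subset with at most $2n$ elements, and soberness, \ref{sober}, follows.

The proof does without minimal pairs, critical types, Goursat's theorem and the theory of distributive modules, all of which are used in \cite{GP}. Apart from the basic properties of pp-formulae and the definition of the topology, it quotes only the standard facts about hulls, \ref{hull}, and the Drozd--Warfield theorem, \ref{DW}. Both also underlie \cite{GP}.

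Several ingredients are not new. Lemmas \ref{normal} and \ref{chain} are due to Eklof and Herzog, and we include direct proofs so that the whole argument is on view. Corollary \ref{chainC} and its proof are taken from \cite{GP}, as is the idea of covering $C$ by finitely many closures of points, which is used there when $C$ has no minimal pair. Our points with $c=0$ are the generic modules of \cite{GP}. Comparing types by multiplying by a ring element, as in \ref{point}(2), goes back to \cite[2.10]{EH}; compare also \cite[2.4]{GP}. What we add is the use of all annihilator formulae as a source of points, together with the count in \ref{main}.

\section{Preliminaries}

Modules are unital right modules. We refer to \cite{PSL} for pp-formulae and purity, and to \cite{Pun} for serial rings.

A \textbf{pp-formula} will always have one free variable. It is thus a formula $\phi(x)$ of the form $\exists\overline{y}\ (x,\overline{y})H=0$, with $H$ a matrix over $R$, and it defines a subgroup $\phi(M)$ of each module $M$. Given pp-formulae $\phi,\psi$ and $r\in R$, there are pp-formulae $\phi\wedge\psi$, $\phi+\psi$, $\phi r$ and $r|x$ which define $\phi(M)\cap\psi(M)$, $\phi(M)+\psi(M)$, $\phi(M)r$ and $Mr$ respectively. Solution sets of pp-formulae commute with direct products. Direct products and direct summands of pure-injective modules are pure-injective.

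The \textbf{Ziegler spectrum} $\Zg_R$ is the set of isomorphism classes of non-zero indecomposable pure-injective modules, with the topology for which the sets
\[(\phi/\psi):=\{N\in\Zg_R \mid \phi(N)\not\subseteq\psi(N)\}\]
form a basis. A non-empty closed set $C$ is \textbf{irreducible} if it is not the union of two proper closed subsets. Equivalently, two open sets which both meet $C$ are never disjoint. We write $\phi\leq_C\psi$ if $\phi(N)\subseteq\psi(N)$ for all $N\in C$, that is, if $(\phi/\psi)$ misses $C$. We say that $\phi$ \textbf{vanishes} on $C$ if $\phi(N)=0$ for all $N\in C$.

The \textbf{pp-type} of an element $m\in M$ is the set $p$ of pp-formulae which it satisfies, and we say that $m$ \textbf{realises} $p$.

\begin{theorem}[{\cite[3.6, 4.4]{Zie}}]\label{hull}
Let $m$ be a non-zero element of a pure-injective module $M$, and let $p$ be its pp-type.
\begin{enumerate}
\item There is a minimal direct summand of $M$ containing $m$. Up to isomorphism it depends only on $p$. It is called the \textbf{hull} of $p$ and is denoted $N(p)$.
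\item (Ziegler's criterion) $N(p)$ is indecomposable exactly when, given $\sigma_1,\sigma_2\notin p$, one can find $\tau\in p$ with $(\tau\wedge\sigma_1)+(\tau\wedge\sigma_2)\notin p$.
\end{enumerate}
\end{theorem}

In particular, a point of $\Zg_R$ is the hull of the pp-type of each of its non-zero elements.

A module is \textbf{uniserial} if its submodules form a chain, and $R$ is \textbf{serial} if both $R_R$ and ${}_RR$ are direct sums of uniserial modules. From now on $R$ is serial. We fix a set $E=\{e_1,\ldots,e_n\}$ of orthogonal idempotents with sum $1$ such that $eR$ and $Re$ are uniserial for all $e\in E$.

\begin{theorem}[Drozd--Warfield \cite{Dro,War}]\label{DW}
Every finitely presented $R$-module is a finite direct sum of modules of the form $eR/cR$, where $e,f\in E$ and $c\in eRf$ (possibly $c=0$).
\end{theorem}

Let $e\in E$. An \textbf{$e$-formula} is a pp-formula $\phi$ such that $\phi(M)\subseteq Me$ for all $M$. For $c\in eR$, let $\kappa_{e,c}$ be the $e$-formula $x=xe\wedge xc=0$. We call $\kappa_{e,c}$ an \textbf{annihilator formula} if $c\in eRf$ for some $f\in E$. For $e,f\in E$, $s\in fRe$ and $t\in eR$, every module $M$ satisfies
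\begin{equation}\label{shift}
\kappa_{f,st}(M)s=Ms\cap\kappa_{e,t}(M),
\end{equation}
since both sides consist of the elements $ys$ with $y\in Mf$ and $yst=0$.

\begin{lemma}[{cf.\ \cite[1.6]{EH}}]\label{normal}
Let $\phi$ be a pp-formula.
\begin{enumerate}
\item $\phi$ is equivalent to a finite sum of formulae $\kappa s$, where $\kappa$ is an annihilator formula and $s\in R$.
\item If $\phi$ is an $e$-formula, then it is equivalent to a finite sum of formulae $s|x\wedge\kappa_{e,t}$, where $s\in Re$ and $t\in eR$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $\phi$ as $\exists\overline{y}\ (x,\overline{y})H=0$, and let $A$ be the module with generators $a,\overline{b}$ and relations $(a,\overline{b})H=0$. Then $\phi(M)=\{h(a)\mid h\in\Hom(A,M)\}$. By \ref{DW} we may take $A=\bigoplus_i f_iR/c_iR$ and $a=(s_i+c_iR)_i$ with $s_i\in f_iR$. A homomorphism $f_iR/c_iR\to M$ is given by an arbitrary choice of the image of $f_i+c_iR$ in $\kappa_{f_i,c_i}(M)$. Hence $\phi(M)=\sum_i\kappa_{f_i,c_i}(M)s_i$.

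(2) As $\phi(M)=\phi(M)e$, we may replace each $s_i$ by $s_ie$. If $s_i\in c_iR$, then the $i$th summand is zero. Otherwise, since $f_iR$ is uniserial, $c_i=s_it$ for some $t\in eR$, and \eqref{shift} puts the $i$th summand in the required form.
\end{proof}

\section{Serial rings}\label{serial}

We first show that $e$-formulae are comparable on an irreducible closed set. This lets us attach a point to each of them, and we then count the points attached to annihilator formulae.

The calculation in the next proof is a special case of Birkhoff's theorem that two chains in a modular lattice generate a distributive sublattice. We carry it out by hand.

\begin{lemma}[{cf.\ \cite[2.5]{EH}}]\label{chain}
If $N\in\Zg_R$ and $e\in E$, then the subgroups of $N$ defined by $e$-formulae form a chain.
\end{lemma}
\begin{proof}
Put $K_t:=\kappa_{e,t}(N)$. The subgroups $K_t$, for $t\in eR$, form a chain because $eR$ is uniserial. The subgroups $Ns$, for $s\in Re$, form a chain because $Re$ is uniserial. It suffices to show that each $K_t$ is comparable with each $Ns$. For then the two families together form a chain, which is closed under finite sums and intersections, and so by \ref{normal}(2) contains every subgroup defined by an $e$-formula.

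Suppose that $k\in K_t\setminus Ns$ and $w\in Ns\setminus K_t$. Then $m:=k+w$ lies in $Ne$ but in neither $K_t$ nor $Ns$. Ziegler's criterion gives a subgroup $T$, defined by a pp-formula, such that
\begin{equation}\label{crit}
m\in T\quad\text{and}\quad m\notin(T\cap K_t)+(T\cap Ns).
\end{equation}
After intersecting with $Ne$, we may assume that $T$ is defined by an $e$-formula. By \ref{normal}(2), $T=\sum_i(Ns_i\cap K_{t_i})$. Write $m=\sum_im_i$ accordingly.

Let $k_0\in T\cap K_t$ be the sum of those $m_i$ for which $K_{t_i}\subseteq K_t$, and let $u=m-k_0\in T$ be the sum of the others. By \eqref{crit}, $u\notin Ns$. So there is at least one index occurring in $u$, and we choose such an index $j$ with $Ns_j$ largest. Then $K_t\subseteq K_{t_j}$ and $u\in Ns_j$. As $u\notin Ns$, we also have $Ns\subseteq Ns_j$. Therefore
\[k-k_0=u-w\in Ns_j\cap K_t\subseteq Ns_j\cap K_{t_j}\subseteq T.\]
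Thus $k\in T$ and $w=m-k\in T$, contradicting \eqref{crit}.
\end{proof}

Until the end of \ref{main}, let $C$ be an irreducible closed subset of $\Zg_R$.

\begin{cor}[{\cite[2.3]{GP}}]\label{chainC}
If $\phi$ and $\psi$ are $e$-formulae, then $\phi\leq_C\psi$ or $\psi\leq_C\phi$.
\end{cor}
\begin{proof}
By \ref{chain} the open sets $(\phi/\psi)$ and $(\psi/\phi)$ are disjoint, so one of them misses $C$.
\end{proof}

For a pp-formula $\phi$, let
\[p_\phi:=\{\sigma\mid\phi\leq_C\sigma\}\]
be the set of its consequences on $C$.

\begin{lemma}\label{point}
Let $e\in E$ and let $\phi$ be an $e$-formula which does not vanish on $C$.
\begin{enumerate}
\item $p_\phi$ is the pp-type of a non-zero element $m$ of a point $N_\phi:=N(p_\phi)$ of $C$.
\item For every $r\in R$, the element $mr\in N_\phi$ realises $p_{\phi r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For each $\sigma\notin p_\phi$, choose $M_\sigma\in C$ and $m_\sigma\in\phi(M_\sigma)\setminus\sigma(M_\sigma)$. The element $m=(m_\sigma)_\sigma$ of the pure-injective module $M=\prod_\sigma M_\sigma$ realises $p_\phi$. It is non-zero because the formula $x=0$ is not in $p_\phi$. Let $N_\phi$ be a minimal direct summand of $M$ containing $m$.

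Let $\sigma_1,\sigma_2\notin p_\phi$. By \ref{chainC} we may assume that $\phi\wedge\sigma_2\leq_C\phi\wedge\sigma_1$. Then $(\phi\wedge\sigma_1)+(\phi\wedge\sigma_2)\leq_C\sigma_1$, so this sum is not in $p_\phi$. By Ziegler's criterion, with $\tau=\phi$, the module $N_\phi$ is indecomposable.

If $N_\phi\in(\alpha/\beta)$, then $\alpha(M)\not\subseteq\beta(M)$, and so some $M_\sigma$ lies in $(\alpha/\beta)$. Thus every neighbourhood of $N_\phi$ meets the closed set $C$, and $N_\phi\in C$.

(2) The element $mr$ satisfies $\sigma$ if and only if the formula $\sigma(xr)$ belongs to $p_\phi$. This says that $\phi(N)r\subseteq\sigma(N)$ for all $N\in C$, that is, $\sigma\in p_{\phi r}$.
\end{proof}

\begin{proposition}\label{main}
Let $D\subseteq C$ be the set of points $N_\kappa$, where $\kappa$ ranges over the annihilator formulae which do not vanish on $C$. Then
\begin{enumerate}
\item $D$ is dense in $C$, and
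\item $D$ has at most $2n$ elements.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Suppose that $(\phi/\psi)$ meets $C$, so that $\phi\not\leq_C\psi$. Write $\phi$ as a sum as in \ref{normal}(1). Some summand $\kappa s$ satisfies $\kappa s\not\leq_C\psi$, and in particular $\kappa$ does not vanish on $C$. By \ref{point}(2), $N_\kappa$ contains a realisation of $p_{\kappa s}$. This type contains $\phi$ but not $\psi$, so $N_\kappa\in(\phi/\psi)$.

(2) Let $\kappa=\kappa_{e,c}$ be non-vanishing on $C$, where $e,f\in E$ and $c\in eRf$. Say that $c$ \textbf{annihilates} $C$ if $Nc=0$ for all $N\in C$. In that case $p_\kappa=p_{e|x}$, so $N_\kappa$ depends only on $e$. This accounts for at most $n$ points.

We show that in the remaining case $N_\kappa$ depends only on $f$. Let $\kappa'=\kappa_{e',c'}$ also be non-vanishing on $C$, where $c'\in e'Rf$, and suppose that neither $c$ nor $c'$ annihilates $C$. Since $Rf$ is uniserial, we may assume by symmetry that $c=dc'$, and we may take $d\in eRe'$. By \ref{chainC} the $e'$-formulae $d|x$ and $\kappa'$ are comparable on $C$. If $d|x\leq_C\kappa'$, then $Nc=(Nd)c'=0$ for all $N\in C$, which we have excluded. So $\kappa'\leq_C d|x$, and \eqref{shift} gives
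\[\kappa(N)d=Nd\cap\kappa'(N)=\kappa'(N)\qquad\text{for all }N\in C.\]
Hence $p_{\kappa d}=p_{\kappa'}$. By \ref{point}(2), $N_\kappa$ contains a realisation of $p_{\kappa'}$, which is non-zero because $\kappa'$ does not vanish on $C$. As $N_\kappa$ is indecomposable, it is the hull of $p_{\kappa'}$. So $N_\kappa\cong N_{\kappa'}$, and there are at most $n$ further points.
\end{proof}

\begin{theorem}\label{sober}
Over any serial ring $R$, each irreducible closed subset of $\Zg_R$ has a generic point. That is, $\Zg_R$ is sober.
\end{theorem}
\begin{proof}
By \ref{main}, an irreducible closed set $C$ is the finite union of the closed sets $\cl\{N\}$ with $N\in D$. Being irreducible, it is equal to one of them.
\end{proof}

\begin{remark}
The bound in \ref{main}(2) can be attained. Take $R=\mathbb{Z}_{(2)}$, so that $n=1$, and let $C=\{\mathbb{Z}(2^\infty),\mathbb{Q}\}$ be the closure of the Pr\"ufer group. The formula $x=x$ gives the point $\mathbb{Q}$. The formulae $x2^k=0$, for $k\geq1$, all give the generic point $\mathbb{Z}(2^\infty)$.
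\end{remark}

As observed in \cite[2.10]{GP}, the theorem implies soberness for Pr\"ufer rings, that is, commutative rings whose localisations at maximal ideals are uniserial. This is because, by \cite[6.5]{Gre}, a commutative ring has sober Ziegler spectrum as soon as all these localisations do.

\end{document}
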